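\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mG}{\mathsf{G}}
\newcommand{\mT}{\mathsf{T}}
\newcommand{\Te}{\mathscr{T}_e}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\convd}{\stackrel{d}{\longrightarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Limits of chordal graphs with growing tree-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
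We determine all sequences $k=k(n)$ and $t=t(n)$ for which the uniform $k$-connected chordal graph with $n$ vertices and tree-width at most $t$ converges to the Brownian tree. For connected graphs the condition is $t=o(n^{1/3}(\log n)^{-2/3})$. At the threshold, distances have explicit discrete limit laws. Above it, the diameter equals two with high probability.

\medskip
\textbf{MSC classes:} 60C05, 05C80.
\end{abstract}

\section{Introduction}

A graph is \emph{chordal} if it has no induced cycle of length four or more. The \emph{tree-width} of such a graph is its clique number minus one. We call a graph \emph{$k$-connected} if it has at least $k$ vertices and stays connected whenever fewer than $k$ of them are deleted. For $1\le k\le t$, let $\G_{t,k,n}$ be the set of $k$-connected chordal graphs on $\{1,\dots,n\}$ with tree-width at most $t$, and let $\mG_{t,k,n}$ be a uniform element of it. For $k=t$ these graphs are the $t$-trees.

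The case of fixed $t$ and $k$ is well understood. Building on work of Wormald~\cite{W}, Castellv\'i, Drmota, Noy and Requil\'e~\cite{CDNR} showed that
\begin{equation}\label{eq:count}
|\G_{t,k,n}|\sim c_{t,k}\,n^{-5/2}\rho_{t,k}^{-n}\,n!
\end{equation}
for positive constants $c_{t,k}$ and $\rho_{t,k}$. Castellv\'i and Stufler~\cite[Thm.~1]{CS} proved that there is a constant $\kappa_{t,k}>0$ with
\begin{equation}\label{eq:CS}
\left(\mG_{t,k,n},\,\kappa_{t,k}n^{-1/2}d_{\mG_{t,k,n}},\,\mu_{\mG_{t,k,n}}\right)\convd\left(\Te,d_{\Te},\mu_{\Te}\right)
\end{equation}
in the Gromov--Hausdorff--Prokhorov sense. Here the graph carries its graph distance and the uniform measure on its vertices, and $\Te$ is Aldous' Brownian tree~\cite{A1,A3}, coded by a standard excursion. The limit~\eqref{eq:CS} extends earlier results for subcritical classes~\cite{PSW} and for $t$-trees~\cite{DJS}. Unlabelled $t$-trees are treated in~\cite{JS}.

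With no bound on the tree-width the picture is very different: almost all chordal graphs are split graphs~\cite{BRW}, and a connected split graph has diameter at most three. It is natural to ask what happens in between, when $t$ grows with $n$. To our recollection, this question goes back to the concluding remarks of~\cite{CDNR}. We are not aware of any scaling limit in this regime, even for $t$-trees.

Our first result identifies the exact range of validity of~\eqref{eq:CS}. The scaling factor must tend to zero, and nothing else is needed.

\begin{theorem}\label{te:main}
Let $1\le k=k(n)\le t=t(n)\le n-2$ be arbitrary sequences. If $\kappa_{t,k}n^{-1/2}\to0$, then~\eqref{eq:CS} holds. Otherwise, no deterministic rescaling of distances makes $\mG_{t,k,n}$ converge to the Brownian tree in the Gromov--Hausdorff--Prokhorov sense.
\end{theorem}

The restriction $t\le n-2$ only excludes the complete graph. To make the condition explicit, define $N=N_{t,k}$ and $\lambda=\lambda_{t,k}\ge0$ by
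\begin{equation}\label{eq:lambda}
N=\sum_{s=k}^{t-1}\binom{t}{s-1},\qquad \lambda e^{\lambda}=\frac{N}{et}.
\end{equation}
Our second result describes distances for all sequences with $t\to\infty$. We write $\D(\cdot)$ for the diameter.

\begin{theorem}\label{te:phases}
Let $1\le k\le t\le n-2$ with $t\to\infty$. Write $\mG=\mG_{t,k,n}$ and
\[
\alpha_n=\frac{t\log t}{2}\sqrt{\frac{1+\lambda}{n}}.
\]
\begin{enumerate}
\item If $\alpha_n\to0$, then $(\mG,\alpha_nd_\mG,\mu_\mG)\convd(\Te,d_{\Te},\mu_{\Te})$ in the Gromov--Hausdorff--Prokhorov sense.
\item Suppose that $\alpha_n\to\alpha\in(0,\infty)$. Let $v_1,v_2,\dots$ be independent uniform vertices of $\mG$, and let $u_1,u_2,\dots$ be independent samples from $\mu_{\Te}$. Then, jointly for any finite number of pairs $i\ne j$,
\[
\D(\mG)\convd1+\left\lceil\frac{\D(\Te)}{\alpha}\right\rceil,\qquad
d_\mG(v_i,v_j)\convd1+\left\lceil\frac{d_{\Te}(u_i,u_j)}{\alpha}\right\rceil.
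\]
In particular, $\PP(d_\mG(v_1,v_2)>j+1)\to e^{-2\alpha^2j^2}$ for each integer $j\ge0$.
\item If $\alpha_n\to\infty$, then $\D(\mG)=2$ with high probability.
\end{enumerate}
\end{theorem}

Our third result gives the asymptotics of the constants in~\eqref{eq:count} and~\eqref{eq:CS}.

\begin{theorem}\label{te:constants}
As $t\to\infty$, uniformly for $1\le k\le t$,
\[
\kappa_{t,k}\sim\tfrac12\sqrt{1+\lambda}\;t\log t\qquad\text{and}\qquad\rho_{t,k}^{-1}\sim te^{1+\lambda}.
\]
In particular, $\kappa_{t,1}\sim\frac12\sqrt{\log2}\;t^{3/2}\log t$ and $\rho_{t,1}^{-1}\sim2^t/(t\log2)$.
\end{theorem}

The threshold therefore depends on the connectivity. Three examples:
\[
\begin{array}{l|l|l}
\text{connectivity}&\lambda&\text{Brownian limit if and only if}\\\hline
k\le t/2&\sim t\log2&t=o(n^{1/3}(\log n)^{-2/3})\\
k=t-r,\ r\ge1\text{ fixed}&\sim r\log t&t=o(n^{1/2}(\log n)^{-3/2})\\
k=t&0&t=o(n^{1/2}(\log n)^{-1})
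\end{array}
\]

The reason is that for large $t$ the graph resembles a $t$-tree with $n/(1+\lambda)$ vertices, each of which carries about $\lambda$ additional simplicial vertices. Along a branch of that $t$-tree, each step replaces a random vertex of a $t$-clique. It takes about $t\log t$ steps to replace all of them, and this increases the graph distance by one. For fixed $t$, this mechanism underlies the work of Darrasse and Soria~\cite{DS} and the constant $\kappa_{t,t}=\frac t2\sum_{i\le t}1/i$ of Drmota, Jin and Stufler~\cite{DJS}.

From~\cite{CS} we borrow the overall plan: couple the graph with a conditioned branching process, apply the theorem of Broutin and Marckert~\cite{BM} given the degrees, and compare metrics along size-biased paths. The estimates in~\cite{CS} rest on the singularity analysis of~\cite{CDNR}, which is carried out for fixed $t$. We replace it by a different decomposition, whose generating functions we bound uniformly in $t$ and $k$. This decomposition is related to the clique-rooted recursions used to count chordal graphs~\cite{HLV} and Markov equivalent orientations~\cite{WBL}. The limit~\eqref{eq:CS} for fixed parameters is used only to deduce Theorem~\ref{te:main} and the first formula of Theorem~\ref{te:constants} from Theorem~\ref{te:phases}.

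\subsection*{Notation}

Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change from line to line, and $C_p$ may depend on $p$. A sequence is \emph{negligible} if it is $O(n^{-p})$ for every $p$. An event holds \emph{with overwhelming probability} if its complement has negligible probability. We write $o_p(1)$ for a random variable tending to zero in probability. For a vertex set $V$, we let $\partial V$ be the set of vertices outside $V$ with a neighbour in $V$.

\section{Background}

\subsection{Chordal graphs}

A vertex is \emph{simplicial} if its neighbours form a clique. By Dirac~\cite{Di}, minimal separators of a chordal graph are cliques, and a chordal graph that is not complete has two non-adjacent simplicial vertices.

A \emph{construction order} from a clique $S$ is an ordering of the vertices that starts with $S$, such that the earlier neighbours of each vertex outside $S$ form a clique. Their number is the \emph{back-degree} of the vertex. The following facts are standard; for the second see~\cite{FJ}.

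\begin{lemma}\label{le:chordal}
\begin{enumerate}
\item Let $S$ be a clique of $G$ with $k\le|S|\le t+1$. Then $G$ is chordal, $k$-connected and of tree-width at most $t$ if and only if it has a construction order from $S$ with all back-degrees in $[k,t]$.
\item In a connected chordal graph of diameter at least two, the diameter is attained by two simplicial vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Joining a new vertex to a clique with size in $[k,t]$ preserves the three properties. Conversely, if $G\ne S$ has them, then there is a simplicial vertex outside $S$. Its degree lies in $[k,t]$, and deleting it preserves the three properties. Induction gives the first claim.

For the second, let $u$ have eccentricity $j\ge2$, and let $V$ be a component of the set of vertices at distance $j$ from $u$. Then $\partial V$ is a minimal separator of $u$ and $V$, hence a clique. So the graph induced on $V\cup\partial V$ has a simplicial vertex in $V$, and this vertex is simplicial in $G$. Apply this observation twice.
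\end{proof}

\subsection{Global convergence}

We refer to~\cite[Sec.~6]{Mi} for the Gromov--Hausdorff--Prokhorov distance. It is $O(\varepsilon)$ for two finite measured metric spaces if there is a surjection between them that changes distances by at most $\varepsilon$ and sends the first measure to within total variation distance $\varepsilon$ of the second. Convergence in this sense implies joint convergence of the diameter and of the distances between sampled points. The laws of $\D(\Te)$ and $d_{\Te}(u_1,u_2)$ are continuous on $(0,\infty)$, and $\PP(d_{\Te}(u_1,u_2)>z)=e^{-2z^2}$; see~\cite{A3,Wa}.

\begin{proposition}[Broutin and Marckert~\cite{BM}]\label{pro:BM}
Let $T_m$ be uniform among the rooted trees on $m$ labelled nodes with prescribed outdegrees. Suppose that, as $m\to\infty$, the empirical outdegree distribution converges to $\Pois(1)$ together with its second moment, and that the largest outdegree is $o(\sqrt m)$. Then $(T_m,d_{T_m}/(2\sqrt m),\mu_{T_m})\convd(\Te,d_{\Te},\mu_{\Te})$ in the Gromov--Hausdorff--Prokhorov sense, where $\mu_{T_m}$ is the uniform measure.
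\end{proposition}

This is a special case of the convergence of contour functions in~\cite[Thm.~3]{BM} and the remark following it. The passage to measured spaces uses~\cite[Prop.~2.10]{ADH}, as in~\cite{CS}.

\section{Sampling procedures}

From now on $t\ge t_0$ for a large absolute constant $t_0$, and all estimates are uniform in $k$. If $k=t$, then $N=\lambda=0$. If $k<t$, then $\binom t2\le N\le2^t$ and $\lambda\sim\log(N/t)$ as $t\to\infty$. Hence
\begin{equation}\label{eq:lambdabounds}
\tfrac12\log t\le\lambda\le\log N\le t\qquad(k<t).
\end{equation}

\subsection{Pieces and cells}

Let $k\le s\le t$. An \emph{$s$-piece} is a $k$-connected chordal graph of tree-width at most $t$ with a distinguished $s$-clique $S$, its \emph{base}, such that the set $V$ of remaining vertices is non-empty and connected and satisfies $\partial V=S$. We call $V$ the \emph{interior}. The \emph{head} $H$ consists of the interior vertices that are adjacent to all of $S$. A clique $Q\subseteq S\cup H$ is a \emph{slot} if it meets $H$, does not contain $S$, and satisfies $k\le|Q|\le t$.

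\begin{lemma}\label{le:decomp}
Every $s$-piece arises in exactly one way as follows. Take a non-empty connected chordal graph $H$ with clique number at most $t+1-s$, join it completely to $S$, and attach to each slot $Q$ a set of pieces with base $Q$. Every such choice gives an $s$-piece with head $H$.

Likewise, the $k$-connected chordal graphs of tree-width at most $t$ with a given $(t+1)$-clique $R$ arise, each exactly once, by attaching a set of pieces to each $Q\subset R$ with $k\le|Q|\le t$.
\end{lemma}

\begin{proof}
The graph constructed has a construction order with back-degrees in $[k,t]$, obtained by concatenating those of its parts. Its interior is connected because slots meet $H$. Its head is $H$ because slots do not contain $S$. The attached pieces are recovered from the components of $V\setminus H$, which gives uniqueness.

For existence we use induction on $|V|$, the case $|V|=1$ being clear. Deleting the last vertex $v$ of a construction order leaves a piece, since $v$ is simplicial and has a neighbour in the interior. Decompose this smaller piece, and let $Q$ be the neighbourhood of $v$. If $S\subseteq Q$, then $\emptyset\ne Q\setminus S\subseteq H$ and $v$ joins the head. If $S\not\subseteq Q\subseteq S\cup H$, then $Q$ is a slot and $v$ starts a new piece. Otherwise the clique $Q$ meets the interior $V'$ of exactly one attached piece and lies in $V'\cup\partial V'$. Then $v$ joins that piece without changing its base. The same induction proves the last claim.
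\end{proof}

Iterating the lemma decomposes a graph rooted at a $(t+1)$-clique $R$ into a hierarchy of nested pieces. We cut this hierarchy at its $t$-pieces. To \emph{truncate} a piece, or the whole graph, delete the interior of each maximal $t$-piece strictly below it, and record the base of the deleted piece as an \emph{exit}. The same clique may be an exit several times.

Truncated $t$-pieces are called \emph{cells}, and the truncation of the whole graph is the \emph{root cell}. The cells are the nodes of a rooted tree and form a tree-decomposition of the graph. A cell meets its parent in its base, which is an exit of the parent.

The head of a $t$-piece is a single vertex. Together with the base it forms a $(t+1)$-clique $K$, the \emph{core} of the cell. The core of the root cell is $R$. The pieces attached directly to the core are of three kinds:
\begin{itemize}
\item $t$-pieces, which give the \emph{direct exits};
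\item $s$-pieces with $s<t$ and a single interior vertex, which we call a \emph{pendant vertex};
\item all other pieces, whose truncations make up the \emph{remainder} of the cell.
\end{itemize}
The \emph{inner vertices} of a cell are those outside its base, or outside $R$ for the root cell. We write $\zeta$ for their number and $\xi$ for the number of exits. We write $\zeta'$ and $\xi'$ for the contributions of the remainder, and set $\chi=\zeta'+\xi'$.

The base and the exits are $t$-subsets of the $t+1+\zeta'$ non-pendant vertices. Hence any two of them, $S$ and $S'$, satisfy
\begin{equation}\label{eq:loss}
|K\setminus S|\le1+\chi,\qquad|S\setminus S'|\le1+\chi.
\end{equation}
An exit contains an inner vertex of a non-root cell, so it never equals the base. Finally, a construction order shows that each vertex of a cell has at least $k-\chi$ neighbours in the core.

\subsection{Generating functions}

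We count truncated structures with an ordered unlabelled base. A structure with $a$ labelled vertices outside the base and $b$ linearly ordered exits has weight $x^ay^b/(a!\,b!)$. For $k\le s<t$, let $f_s(x,y)$ be the generating function of truncated $s$-pieces, and put $f_t=y$. By Lemma~\ref{le:decomp},
\begin{equation}\label{eq:fs}
f_s=\sum_H\frac{x^{|H|}}{|H|!}\exp\Bigl(\sum_{Q\text{ slot}}f_{|Q|}\Bigr)\qquad(k\le s<t).
\end{equation}
The generating functions of cells and of root cells are
\begin{equation}\label{eq:Phi}
\Phi=x\exp(ty+Nx+\Delta),\qquad\Phi_0=\exp((t+1)y+N_0x+\Delta_0).
\end{equation}
Here $N_0=\sum_{s=k}^{t-1}\binom{t+1}{s}\in[N,3N]$, and the remainders are counted by
\[
\Delta=\sum_{s=k}^{t-1}\binom{t}{s-1}(f_s-x),\qquad\Delta_0=\sum_{s=k}^{t-1}\binom{t+1}{s}(f_s-x).
\]
Both series have non-negative coefficients. The next lemma is the key estimate. It shows that they are small slightly beyond the point where we will use them.

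\begin{lemma}\label{le:key}
Let $k<t$. Set $\eta=\lambda^{-4}$, $\bar x=(1+\eta)\lambda/N$ and $\bar y=(1+\eta)/t$. Then $\Delta(\bar x,\bar y)$ and $\Delta_0(\bar x,\bar y)$ are at most $e^{-c\lambda}$.
\end{lemma}

\begin{proof}
Put $h=1/(2\lambda)$. Then $k/t\ge h$. This is clear if $k\ge t/2$, and otherwise $N\ge2^{t-2}$ gives $\lambda\ge t/2$. Define $b_t=(1+h)/t\ge\bar y$ and, for $k\le d<t$,
\[
\theta_d=\frac1N\sum_{i=k}^{t-1}\binom d{i-1},\qquad b_d=\bar x\exp\bigl((\lambda+1)\theta_d+b_t\mathbf 1_{d=t-1}\bigr).
\]
We will prove that $f_s(\bar x,\bar y)\le b_s$.

\emph{Step 1: the sum $E=\sum_{d=k}^{t-1}\binom t{d-1}(b_d-\bar x)$ is at most $N^{-c}$.}
Let $r=t-k$. Suppose first that $r\le20$. Then $N\le t^{21}$, and $\binom d{i-1}/\binom t{i-1}\le(t-i+1)/t$ gives $\theta_d\le21/t$. So $E=O(\lambda^2/t)$, which suffices.

Now let $r>20$, so that $N\ge\binom t{22}\ge t^{20}$. The numbers $V_d=\sum_{i\ge k-1}\binom di$ satisfy $V_d\ge2V_{d-1}$ and $V_t=N+t+1$. Since $\theta_d\le V_d/N$ and $e^{\lambda+1}\le N$, it follows that $e^{(\lambda+1)\theta_d}=O(N^{2^{d-t}})$. The term $d=t-1$ of $E$ is thus $O(t^2\lambda N^{-1/2})=O(\lambda N^{-0.4})$. By $e^z-1\le ze^z$, the other terms add up to $O(\lambda^2N^{-7/4}\Sigma)$, where
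\[
\Sigma=\sum_{d\le t+1}\binom{t+1}dV_d=\sum_{i\ge k-1}\binom{t+1}i2^{t+1-i}\le\min\{3^{t+1},\,2^{r+2}V_{t+1}\}.
\]
Note that $V_{t+1}=O(tN)$. If $r+1\le t/2$, then $N\ge\binom t{r+1}\ge\binom{2r+2}{r+1}\ge4^r/t$, so $\Sigma=O((tN)^{3/2})$. If $r+1>t/2$, then $N\ge2^{t-2}$, so $\Sigma=O(N^{\log_23})$. In both cases $\Sigma=O(N^{1.6})$, and the claim follows.

\emph{Step 2: two inequalities.}
By Step 1, the sum $\Lambda=\sum_{i=k}^{t-1}\binom t{i-1}b_i=N\bar x+E$ is at most $\lambda+2\lambda^{-3}$. On $k\le i<t$, the sequence $b_i$ is non-decreasing and $\binom d{i-1}/\binom t{i-1}$ is non-increasing. Chebyshev's sum inequality with weights $\binom t{i-1}$ therefore gives $\sum_{i=k}^{t-1}\binom d{i-1}b_i\le\theta_d\Lambda$. Hence
\begin{equation}\label{eq:super1}
\bar x\exp\Bigl(\sum_{i=k}^t\binom d{i-1}b_i\Bigr)\le b_d\qquad(k\le d<t).
\end{equation}
Next, $\lambda/N=e^{-1-\lambda}/t$, and $s/t\ge h$ for $k\le s\le t$. So
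\begin{equation}\label{eq:super2}
\bar x\exp\bigl(\Lambda+s\bar y+(t-s)b_t\bigr)\le\frac1t\exp\bigl(4\lambda^{-3}+h-h^2\bigr)\le\frac1te^{h-h^2/2}\le b_t.
\end{equation}

\emph{Step 3: induction.}
Suppose that for all $k\le i<t$ the truncated $i$-pieces with fewer than $j$ interior vertices have total weight at most $b_i$ at $(\bar x,\bar y)$. Set $\beta_i=b_i$ for $i<t$ and $\beta_t=\bar y$. By~\eqref{eq:fs}, the weight of the truncated $s$-pieces with at most $j$ interior vertices is bounded by
\begin{equation}\label{eq:headsum}
\sum_H\frac{\bar x^{|H|}}{|H|!}\exp\Bigl(\sum_{Q\text{ slot}}\beta_{|Q|}\Bigr).
\end{equation}

Fix a construction order of each $H$ from one of its vertices, and place $S$ before it. The \emph{type} of a vertex of $H$ is its back-degree in $S\cup H$, which lies in $[s,t]$. The \emph{parent} of a vertex of $H$ other than the first is its last earlier neighbour. The earlier neighbours of a vertex consist of $S$, its parent, and some of the earlier neighbours of the parent in $H$. For a parent of type $d$ and a child of type $i$, there are $c_{d,i}=\binom{d-s}{i-1-s}$ such choices. The resulting decorated tree determines $H$. Moreover, a vertex of type $d$ is the last vertex of exactly $\binom d{i-1}-c_{d,i}$ slots of size $i$.

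Summing over all decorated trees, we bound~\eqref{eq:headsum} by $g_s$, where $(g_d)_{s\le d\le t}$ is the least non-negative solution of
\[
g_d=\bar x\exp\Bigl(\sum_{i=k}^t\Bigl(\binom d{i-1}-c_{d,i}\Bigr)\beta_i+\sum_{i=s+1}^tc_{d,i}\,g_i\Bigr).
\]
Substituting $b$ for $g$ makes the right side at most $b_d$. For $d<t$ this is~\eqref{eq:super1}. For $d=t$ it is~\eqref{eq:super2}, because $c_{t,t}=t-s$. Iterating the system from zero gives $g_s\le b_s$, which completes the induction.

Thus $\Delta(\bar x,\bar y)\le E\le e^{-c\lambda}$. Since $\binom{t+1}s=\frac{t+1}s\binom t{s-1}$ and $s\ge ht$, we also have $\Delta_0\le4\lambda\Delta$.
\end{proof}

\begin{lemma}\label{le:critical}
There are $x,y>0$ with $\Phi(x,y)=y$ and $\frac{\partial\Phi}{\partial y}(x,y)=1$, such that $x\le e^{-1-\lambda}/t$ and $y\le1/t$. As $t\to\infty$, they satisfy
\[
x\sim e^{-1-\lambda}/t,\qquad Nx=\lambda+o(1),\qquad ty\to1.
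\]
\end{lemma}

\begin{proof}
For $k=t$ take $x=1/(et)$ and $y=1/t$. For $k<t$, write $x=\nu/N$ and $y=\sigma/t$ with $(\nu,\sigma)\in[0,\lambda]\times[1/2,1]$. On this rectangle $\Delta$ and $y\,\partial\Delta/\partial y$ are continuous and at most $\Delta(\bar x,\bar y)/\eta\le e^{-c\lambda}$. Define $(\tilde\nu,\tilde\sigma)$, with $\tilde\nu\ge0$, by
\[
\tilde\nu e^{\tilde\nu}=\frac Nt\,\sigma e^{-\sigma-\Delta},\qquad\tilde\sigma=1-y\frac{\partial\Delta}{\partial y}.
\]
As $\sigma e^{-\sigma}\le1/e$, this is a continuous map of the rectangle into itself. By Brouwer's theorem it has a fixed point, and by~\eqref{eq:Phi} this point solves both equations. It satisfies $\sigma=1-O(e^{-c\lambda})$, and hence $\nu=\lambda-O(e^{-c\lambda})$.
\end{proof}

\subsection{Boltzmann sampling procedure}

Fix $x$ and $y$ as in Lemma~\ref{le:critical}. Let $B_0$ be a root cell and $B_1,B_2,\dots$ be cells, all independent and drawn with probability proportional to their weights. We write $\xi_i,\zeta_i,\chi_i$ for the parameters of $B_i$, and $\xi,\zeta,\chi$ for those of $B_1$.

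By~\eqref{eq:Phi}, the direct exits, the pendant vertices and the remainder of a cell are independent. There are $\Pois(ty)$ direct exits, or $\Pois((t+1)y)$ in the root cell. Each slot of size less than $t$ in the core independently receives $\Pois(x)$ pendant vertices. Lemma~\ref{le:critical} gives $\ex[\xi]=1$.

For $k<t$, call a cell \emph{exceptional} if $\chi\ge1$, or if $\zeta<\lambda/2$, or if $k\le0.6t$ and one of the following holds: some pendant vertex has degree less than $t/10$, or two pendant vertices have disjoint neighbourhoods.

\begin{proposition}\label{pro:offspring}
The following hold both for $B_0$ and for $B_1$.
\begin{enumerate}
\item For each integer $p\ge1$ we have $\ex[\chi^p]\le C_pt^{-c}$, $\ex[\xi^p]\le C_p$ and $\ex[\zeta^p]\le C_p(1+\lambda)^p$.
\item If $k<t$, the cell is exceptional with probability at most $e^{-c\lambda}$.
\end{enumerate}
Moreover, for $B_1$ and as $t\to\infty$, we have $\xi\convd\Pois(1)$, $\ex[\xi^2]\to2$ and $\ex|\zeta/(1+\lambda)-1|\to0$.
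\end{proposition}

\begin{proof}
For $k=t$ everything is immediate, so let $k<t$. Lemma~\ref{le:key} gives $\ex[(1+\eta)^\chi]-1\le e^{-c\lambda}$. We have
\[
\chi^p\le p!\,(\log(1+\eta))^{-p}\bigl((1+\eta)^\chi-1\bigr),
\]
so $\ex[\chi^p]\le C_pe^{-c\lambda}$. Together with~\eqref{eq:lambdabounds} and the Poisson description above, this gives the first claim and the final three limits. It also shows that $\chi\ge1$ and $\zeta<\lambda/2$ have probability at most $e^{-c\lambda}$.

If $k\le0.6t$, then $N\ge2^{0.9t}$, so $x\le t2^{-0.9t}$. The expected number of pendant vertices of degree less than $t/10$ is at most $2^{t/2}x$. The expected number of pairs with disjoint neighbourhoods is at most $3^{t+1}x^2$. Both are at most $e^{-ct}\le e^{-c\lambda}$.
\end{proof}

We build a tree in depth-first order from $B_0,B_1,\dots$, giving each cell one child per exit. It is almost surely finite. Let $B_0,\dots,B_m$ be the cells used. Glue the base of each non-root cell to the corresponding exit of its parent by an independent uniform bijection, and label the inner vertices uniformly at random.

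The law of a $t$-piece is invariant under permutations of its base. Hence a given rooted graph with $a$ inner vertices and $m+1$ cells is produced with probability
\[
\frac{x^a\,y^m}{a!\;\Phi_0\,\Phi^m}=\frac{x^a}{a!\;\Phi_0}.
\]
Let $n'=n-t-1$, and let $P_{t,n}$ be the probability that there are $n'$ inner vertices in total. We write $\mT_n$ and $\mG^\bullet$ for the tree and the graph conditioned on this event. After relabelling, $\mG^\bullet$ is uniform among the graphs of $\G_{t,k,n}$ with a marked $(t+1)$-clique. The number of these marked graphs is
\begin{equation}\label{eq:U}
U_t=\frac{n!}{(t+1)!}\,x^{-n'}\,\Phi_0\,P_{t,n},\qquad\text{where }1\le\Phi_0\le e^{3\lambda+3}.
\end{equation}

\subsection{Structural analysis}

We fix a small absolute constant $\delta>0$, which may be decreased in Corollary~\ref{co:exceptional} and Lemma~\ref{le:full}. Until the end of Section~\ref{sec:metrics} we assume that $n$ is large and that
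\begin{equation}\label{eq:A}
t\le2n/3,\qquad\lambda\le\delta n.
\end{equation}
Except in Lemmas~\ref{le:size} and~\ref{le:full}, we also assume that $t\to\infty$.

\begin{lemma}\label{le:size}
We have $P_{t,n}\ge c\,n^{-2}\exp(-C\lambda^2/n)$.
\end{lemma}

\begin{proof}
Let $j=\lfloor n'/\ex[\zeta]\rfloor$, which is large if $\delta$ is small. By the cycle lemma~\cite[Lem.~15.3]{Ja},
\[
P_{t,n}\ge\frac1j\,\PP\Bigl(\xi_0=1,\ \sum_{i=1}^j\xi_i=j-1,\ \sum_{i=0}^j\zeta_i=n'\Bigr).
\]
By Proposition~\ref{pro:offspring} and Chebyshev's inequality, the following event has probability at least $c$: the root cell has one direct exit and no remainder, and $\sum_{i=1}^j\xi_i'$ and $\sum_{i=1}^j\zeta_i'$ are within $\sqrt j$ of their means.

Given all remainders and this event, two independent Poisson variables must take prescribed values. The first is the number of direct exits of $B_1,\dots,B_j$. It has mean $jty\ge j/2$, and its prescribed value is within $\sqrt j+1$ of that mean. The second is the number of pendant vertices of $B_0,\dots,B_j$. If $k<t$, it has mean $jNx+N_0x\in[n/16,2n]$, and its prescribed value is within $5\lambda+\sqrt n$ of that mean. If $k=t$, the variable and its prescribed value are both zero. Now apply Lemma~\ref{le:deviation}(2).
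\end{proof}

On the conditioning event we have $m\le n$. Proposition~\ref{pro:offspring} and a union bound therefore give the following, provided that $\delta$ is small.

\begin{corollary}\label{co:exceptional}
If $\lambda\ge\log^2n$, then with overwhelming probability $\mT_n$ has no exceptional cell.
\end{corollary}

We set $m_*=n'/(1+\lambda)$.

\begin{proposition}\label{pro:degrees}
Suppose that $\lambda\le\sqrt n$, and fix $\varepsilon>0$ and an integer $d\ge0$. With overwhelming probability, the cells $B_0,\dots,B_m$ of $\mT_n$ satisfy:
\begin{enumerate}
\item $\xi_i$, $\chi_i$ and $\zeta_i/(1+\lambda)$ are at most $n^{1/1000}$ for all $i$;
\item $m\ge n^{1/3}$ and $|m-m_*|\le\varepsilon m_*$;
\item $\sum_i\chi_i\le\varepsilon m$ and $\sum_i|\zeta_i/(1+\lambda)-1|\le\varepsilon m$;
\item $|\#\{i:\xi_i=d\}-m/(e\,d!)|\le\varepsilon m$ and $|\sum_i\xi_i^2-2m|\le\varepsilon m$.
\end{enumerate}
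\end{proposition}

\begin{proof}
Here $P_{t,n}\ge cn^{-2}$, so we may ignore any event that is negligible for the independent sequence $B_0,\dots,B_n$. The first claim follows from Markov's inequality with high moments. Since $\sum_i\zeta_i/(1+\lambda)=m_*\ge\sqrt n/5$, it implies $m\ge n^{1/3}$.

By Proposition~\ref{pro:offspring} and Lemma~\ref{le:deviation}(1), the last two claims hold with overwhelming probability for all initial segments of length between $n^{1/3}$ and $n$ simultaneously. The third claim, applied with a smaller $\varepsilon$, gives $|m-m_*|\le\varepsilon m_*$.
\end{proof}

\begin{proposition}\label{pro:tree}
If $\lambda\le\sqrt n$, then $(\mT_n,d_{\mT_n}/(2\sqrt{m_*}),\mu_{\mT_n})\convd(\Te,d_{\Te},\mu_{\Te})$ in the Gromov--Hausdorff--Prokhorov sense, where $\mu_{\mT_n}$ is the uniform measure on the cells.
\end{proposition}

\begin{proof}
Label the non-root nodes uniformly at random. The probability of a configuration is a product over its cells, and the conditioning is symmetric in the cells. So, given the degrees of its nodes, $\mT_n$ is a uniform labelled tree with these degrees.

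Delete the non-root leaf with the smallest label and re-root at its neighbour. This gives a uniform rooted labelled tree with prescribed outdegrees, and only two nodes have been removed or changed their outdegree. By Proposition~\ref{pro:degrees}, the hypotheses of Proposition~\ref{pro:BM} hold in probability and $m/m_*\to1$ in probability. Skorokhod's representation theorem, applied to the degrees, completes the proof.
\end{proof}

\subsection{De-rooting}

We first check that almost all graphs have a $(t+1)$-clique at which they can be rooted.

\begin{lemma}\label{le:full}
There is an absolute constant $t_1$ such that, for $t\ge t_1$, at most $e^{-cn}U_t$ graphs in $\G_{t,k,n}$ have tree-width less than $t$.
\end{lemma}

\begin{proof}
Keep $k$ and $n$ fixed, and use an index $\tau$ to denote quantities defined with $\tau$ in place of $t$. Let $\max(k,t_0)<\tau\le t$. Pascal's rule gives $N_\tau\ge2N_{\tau-1}$. Hence $\lambda_\tau$ is non-decreasing in $\tau$, and $\lambda_\tau-\lambda_{\tau-1}\ge\log2-o(1)$ as $\tau\to\infty$. By Lemma~\ref{le:critical}, $x_\tau/x_{\tau-1}\le2/3$ if $t_0$ is large. Now~\eqref{eq:U} and Lemma~\ref{le:size} yield
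\[
\frac{U_{\tau-1}}{U_\tau}\le\frac{\tau+1}{x_\tau}\Bigl(\frac23\Bigr)^{n-\tau}e^{O(\lambda+\log n)}\le e^{-n/10}
\]
for small $\delta$, because $n-\tau\ge n/3$.

At most $U_\tau$ graphs have tree-width exactly $\tau$, and all graphs have tree-width at least $k$. It only remains to treat tree-width at most $t_0$ when $k\le t_0$. By~\eqref{eq:count} there are at most $C_0^n\,n!$ such graphs, for a constant $C_0$. Fix $t_1>\max(t_0,2C_0)$. Since $x_{t_1}\le1/t_1$, we get $U_t\ge U_{t_1}\ge n^{-O(1)}\,t_1^n\,n!$, and the claim follows.
\end{proof}

\begin{lemma}\label{le:deroot}
View $\mG^\bullet$ as an unrooted graph. Any property that $\mG^\bullet$ has with overwhelming probability also holds for $\mG_{t,k,n}$ with overwhelming probability. If $\lambda\le\sqrt n$, then the total variation distance between the two graphs tends to zero.
\end{lemma}

\begin{proof}
Let $M(G)$ be the number of $(t+1)$-cliques of $G$. Each of them is determined by its last vertex in a construction order, so $M(G)\le n$. Since $\PP(\mG^\bullet=G)=M(G)/U_t$ and $U_t\le n|\G_{t,k,n}|$, Lemma~\ref{le:full} gives
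\[
\PP(\mG_{t,k,n}\in\mathcal A)\le ne^{-cn}+n\,\PP(\mG^\bullet\in\mathcal A)
\]
for every set $\mathcal A$ of graphs. This proves the first claim.

Take a construction order from $R$ that follows the hierarchy. Heads of $t$-pieces have back-degree $t$ and pendant vertices do not. Hence $m+1\le M(\mG^\bullet)\le m+1+\sum_i\chi_i$. Let $\lambda\le\sqrt n$ and $\varepsilon>0$. By Proposition~\ref{pro:degrees} and the first claim, both random graphs satisfy $|M-m_*|\le\varepsilon m_*$ with overwhelming probability. Conditioned on this event, their laws have ratio $1+O(\varepsilon)$.
\end{proof}

\section{Comparison of the two metrics}\label{sec:metrics}

Let $\F$ be the $\sigma$-field generated by the tree and its cells, without the gluing bijections. The conditioning that defines $\mT_n$ is $\F$-measurable, so given $\F$ the bijections are still independent and uniform. Let $\pi$ map each inner vertex to its cell and each vertex of $R$ to the root cell. Throughout this section $0<\varepsilon\le1/2$ is fixed, and
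\[
w_+=\lceil(1+\varepsilon)t\log t\rceil,\qquad w_-=\lfloor(1-\varepsilon)t\log t\rfloor.
\]

\subsection{Cliques along a path}

Consider an $\F$-measurable path of cells $A_0,\dots,A_\ell$ with $\ell\ge1$, and let $S_i$ be the $t$-clique along which $A_{i-1}$ and $A_i$ are glued. For $1\le i<\ell$, the number $j_i=|S_i\setminus S_{i+1}|$ is $\F$-measurable. It satisfies $j_i\le1+\chi(A_i)$ by~\eqref{eq:loss}. Furthermore $j_i\ge1$, except possibly for the cell closest to the root.

\begin{lemma}\label{le:intersect}
Let $1\le a\le b\le\ell$. Let $X\subseteq S_a$ be specified in terms of the cell $A_{a-1}$, and $Y\subseteq S_b$ in terms of the cell $A_b$. Then
\[
\ex\bigl[|X\cap Y|\bigm|\F\bigr]=J:=\frac{|X||Y|}t\prod_{i=a}^{b-1}\Bigl(1-\frac{j_i}t\Bigr),\qquad\PP(X\cap Y=\emptyset\mid\F)\le e^{-J}.
\]
If moreover $b-a\le w_-$, $|X|,|Y|\ge t/20$ and $\sum_{i=a}^{b-1}\chi(A_i)\le t/100$, then $J\ge ct^\varepsilon$.
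\end{lemma}

\begin{proof}
Follow the vertices of $X$ along the path. A vertex that leaves the cliques $S_i$ never returns. The bijection at $S_i$ turns the surviving vertices into a uniform subset of $S_i$ of the same size, as seen from $A_i$. For $i<b$ this subset is then intersected with $S_i\cap S_{i+1}$, which has density $p_i=1-j_i/t$. For $i=b$ it is intersected with $Y$, which has density $p_b=|Y|/t$. This gives the expectation.

Applying Lemma~\ref{le:deviation}(3) at $i=b,b-1,\dots,a$ bounds the probability of an empty intersection by $(1-\prod_ip_i)^{|X|}\le e^{-J}$.

Finally, $1-j_i/t\ge(1-1/t)(1-\chi(A_i)/(t-1))$. Under the additional assumptions the product in $J$ is therefore at least $\frac12t^{\varepsilon-1}$.
\end{proof}

\begin{lemma}\label{le:lower}
There is a random integer $F\ge0$ with $\ex[F\mid\F]\le2t^{-\varepsilon}\ell/w_+$ such that
\[
d_{\mG^\bullet}(u,v)\ge1+\lceil\ell/w_+\rceil-F\qquad\text{for all }u\in A_0\setminus S_1,\ v\in A_\ell\setminus S_\ell.
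\]
For arbitrary $u\in A_0$ and $v\in A_\ell$ the bound holds with $2$ subtracted.
\end{lemma}

\begin{proof}
Let $q=\lceil\ell/w_+\rceil-1$, and consider the cliques $S_{1+iw_+}$ for $0\le i\le q$. Let $F$ be the number of consecutive pairs of them that intersect. By Lemma~\ref{le:intersect}, each pair does so with conditional probability at most $t(1-1/t)^{w_+-1}\le2t^{-\varepsilon}$.

Any path from $u$ to $v$ meets all these cliques. The times of its first visits are non-decreasing, and they increase strictly across each disjoint pair. This accounts for $q-F$ edges. If $u\notin S_1$ and $v\notin S_\ell$, then neither vertex lies in any $S_i$, and there is one more edge at each end.
\end{proof}

\subsection{The size-biased path}

Let $\hat B_1,\hat B_2,\dots$ be independent cells whose law is that of $B_1$ biased by $\xi$. Mark a uniform exit in each, and glue it to the base of the next cell by a uniform bijection. This is the spine construction used in~\cite{DJS,CS,PSW}. By Proposition~\ref{pro:offspring} and the Cauchy--Schwarz inequality,
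\begin{equation}\label{eq:biased}
\ex[\chi(\hat B_1)^p]\le C_pt^{-c},\qquad\ex[\zeta(\hat B_1)^p]\le C_p(1+\lambda)^p.
\end{equation}
So the sum of $\chi$ over at most $t\log t$ of these cells has mean $o(t)$. By Lemma~\ref{le:deviation}(1), for every $p$,
\begin{equation}\label{eq:window}
\PP\Bigl(\sum_{i\le t\log t}\chi(\hat B_i)>t/400\Bigr)=O(t^{-p}).
\end{equation}

A path in $\mT_n$ is \emph{descending} if it leads away from the root. Its \emph{interior cells} are all but the first and the last. We regard them as a glued chain in which each cell is marked at the exit used by the path.

\begin{lemma}\label{le:spine}
Suppose that $\lambda\le\sqrt n$, and let $\mathcal P$ be a set of chains of $j$ cells. The probability that the interior of some descending path of $\mT_n$ lies in $\mathcal P$ is at most $Cn^3\,\PP((\hat B_1,\dots,\hat B_j)\in\mathcal P)$.
\end{lemma}

\begin{proof}
In the unconditioned tree, suppose that the $i$th cell in depth-first order exists. Since $\ex[\xi]=1$, the expected number of such paths starting from it is $\ex[\xi_i]\,\PP((\hat B_1,\dots,\hat B_j)\in\mathcal P)$. Sum over $i\le n$ and divide by $P_{t,n}\ge cn^{-2}$.
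\end{proof}

\subsection{A uniform upper bound}

\begin{proposition}\label{pro:upper}
With overwhelming probability, all vertices $u,v$ of $\mG^\bullet$ satisfy the following, where $\ell=d_{\mT_n}(\pi(u),\pi(v))$:
\[
d_{\mG^\bullet}(u,v)\le\begin{cases}\max\{2,\,1+\lceil\ell/w_-\rceil\}&\text{if }t\ge n^{1/100},\\(1+\varepsilon)\ell/w_-+n^{1/5}&\text{if }t<n^{1/100}.\end{cases}
\]
\end{proposition}

\begin{proof}
Write $w=w_-$.

\emph{The case $t\ge n^{1/100}$.} We claim that the following $\F$-measurable properties hold with overwhelming probability.
\begin{enumerate}
\item[(a)] The sum of $\chi$ over any path of at most $w$ cells is at most $t/100$.
\item[(b)] Within any cell, each vertex has at least $t/10$ neighbours in the core, and any two vertices are at distance at most two.
\end{enumerate}
If $\lambda\ge\log^2n$, then (a) follows from Corollary~\ref{co:exceptional}. Otherwise, split a path into at most three single cells and the interiors of at most two descending paths. The single cells are handled by Proposition~\ref{pro:degrees}(1), and the interiors by~\eqref{eq:window} and Lemma~\ref{le:spine}.

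For (b), suppose first that $k>0.6t$. By (a), each vertex has at least $0.59t$ neighbours among the $t+1$ core vertices, which gives both assertions. If $k\le0.6t$, then $\lambda\ge t/2\ge\log^2n$, and (b) holds because no cell is exceptional.

Now condition on $\F$ and assume (a) and (b). The case $\ell=0$ is covered by (b). For $\ell\ge1$, take the path from $A_0=\pi(u)$ to $A_\ell=\pi(v)$. Let $q=\lceil\ell/w\rceil$. Let $X_0$ be the set of neighbours of $u$ in $S_1$, and $X_q$ the set of neighbours of $v$ in $S_\ell$. By (a), (b) and~\eqref{eq:loss}, both have at least $t/20$ elements. For $0<i<q$ put $X_i=S_{1+iw}$.

By Lemma~\ref{le:intersect}, each set $X_{i-1}\cap X_i$ contains some vertex $z_i$, except with probability at most $\exp(-ct^\varepsilon)$. In the sequence $u,z_1,\dots,z_q,v$, consecutive terms are then equal or adjacent. So $d_{\mG^\bullet}(u,v)\le q+1$. A union bound over $u$, $v$ and $i$ completes this case.

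\emph{The case $t<n^{1/100}$.} Cut the chain $\hat B_1,\hat B_2,\dots$ into windows of $w$ cells. Set $W_i=1$ if the first base of the $i$th window meets its last marked exit. Otherwise let $W_i$ be the sum of $\zeta$ over the window. Each vertex of a cell is within distance $\zeta$ of its base. So in both cases, crossing the window increases the largest distance from a given vertex to the current clique by at most $W_i$.

The $W_i$ are independent and identically distributed, and $\|W_i\|_p\le C_pt^3$ by~\eqref{eq:biased}. The second alternative has probability $O(t^{-p})$ for every $p$, by~\eqref{eq:window} and Lemma~\ref{le:intersect}. Hence $\ex[W_i]\le1+\varepsilon/2$ for large $t$. Lemma~\ref{le:deviation}(1) gives, uniformly in $q\ge1$,
\[
\PP\Bigl(\sum_{i=1}^qW_i>(1+\varepsilon)q+n^{1/10}\Bigr)\le\Bigl(\frac{C_pt^3\sqrt q}{\varepsilon q/2+n^{1/10}}\Bigr)^p=O(n^{-p/50}).
\]
By Lemma~\ref{le:spine}, with overwhelming probability the sum of the $W_i$ obeys this bound along all descending paths of $\mT_n$.

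A general path splits into two descending ones, and at most $2w+2$ of its cells lie outside complete windows. By Proposition~\ref{pro:degrees}(1), each cell has diameter at most $n^{1/50}$. Adding up these contributions gives the stated bound.
\end{proof}

\section{Proof of the main results}

\subsection{The Brownian regime and the critical window}

Suppose that $t\to\infty$ and that $\alpha_n$ is bounded. Then $\lambda\le t=o(\sqrt n)$, so~\eqref{eq:A} holds. By Lemma~\ref{le:deroot} we may replace $\mG_{t,k,n}$ by $\mG^\bullet$. Put
\[
\tilde d=\frac{\alpha_n}{t\log t}\,d_{\mT_n}.
\]
Since $n'\sim n$, Proposition~\ref{pro:tree} gives
\begin{equation}\label{eq:treelimit}
(\mT_n,\tilde d,\mu_{\mT_n})\convd(\Te,d_{\Te},\mu_{\Te}).
\end{equation}
The map $\pi$ is surjective. By Proposition~\ref{pro:degrees}(2) and (3), it sends $\mu_{\mG^\bullet}$ to a measure at total variation distance $o_p(1)$ from $\mu_{\mT_n}$.

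\begin{proof}[Proof of Theorem~\ref{te:phases}(1)]
It suffices to show that $\pi$ has distortion $o_p(1)$. The diameter of $(\mT_n,\tilde d)$ is tight, $\alpha_n\to0$, and $\alpha_nn^{1/5}\to0$ when $t<n^{1/100}$. Since $\varepsilon$ is arbitrary, Proposition~\ref{pro:upper} gives
\begin{equation}\label{eq:oneside}
\max_{u,v}\bigl(\alpha_nd_{\mG^\bullet}(u,v)-\tilde d(\pi(u),\pi(v))\bigr)\le o_p(1).
\end{equation}

For the converse, fix $r>0$ and choose an $\F$-measurable $r$-net of $(\mT_n,\tilde d)$ of minimal size. Its size is tight by~\eqref{eq:treelimit}. Choose a vertex $z_A\in\pi^{-1}(A)$ for each cell $A$ of the net. Lemma~\ref{le:lower} and Markov's inequality, again with $\varepsilon$ arbitrary, give
\[
\alpha_nd_{\mG^\bullet}(z_A,z_{A'})\ge\tilde d(A,A')-o_p(1)
\]
simultaneously for all $A,A'$ in the net.

Given $u$ and $v$, take $A$ and $A'$ in the net within distance $r$ of $\pi(u)$ and $\pi(v)$. Applying~\eqref{eq:oneside} to the pairs $(u,z_A)$ and $(v,z_{A'})$, we obtain
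\[
\alpha_nd_{\mG^\bullet}(u,v)\ge\tilde d(\pi(u),\pi(v))-4r-o_p(1)
\]
uniformly in $u$ and $v$. As $r$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:phases}(2)]
Now $t\ge n^{1/100}$ for large $n$, and $\D(\mT_n)/(t\log t)$ is tight. So for any $\F$-measurable path, the integer $F$ of Lemma~\ref{le:lower} vanishes with high probability.

Let $\ell=d_{\mT_n}(\pi(v_i),\pi(v_j))$. The two cells are asymptotically uniform, and the height of $\mT_n$ is $o_p(1)\,m$. Hence with high probability neither is equal to or an ancestor of the other. In that case $S_1$ and $S_\ell$ are their bases, so $v_i\notin S_1$ and $v_j\notin S_\ell$. Lemma~\ref{le:lower} and Proposition~\ref{pro:upper} show that with high probability
\[
1+\lceil\ell/w_+\rceil\le d_{\mG^\bullet}(v_i,v_j)\le1+\lceil\ell/w_-\rceil.
\]
The same bounds hold for $\D(\mG^\bullet)$ with $\ell=\D(\mT_n)$. For the lower one, take a longest path of $\mT_n$ and any vertices in the non-empty sets $A_0\setminus S_1$ and $A_\ell\setminus S_\ell$.

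By~\eqref{eq:treelimit}, the corresponding values of $\ell/(t\log t)$ converge jointly to $d_{\Te}(u_i,u_j)/\alpha$ and $\D(\Te)/\alpha$. These limits are almost surely not integers. Letting $\varepsilon\to0$ proves the claim.
\end{proof}

\subsection{Diameter two}

Assumption~\eqref{eq:A} can fail when $t$ is linear in $n$, and there we count directly. Bounding the number of chordal graphs by encoding them along an elimination order is a known device; see for example~\cite{HL}.

\begin{proposition}\label{pro:dense}
Fix $0<\gamma<1/8$. If $k<n/2$ and $t-k\ge\gamma n$, then $\PP(\D(\mG_{t,k,n})\ge3)\le2^{-\Omega(n)}$, where the implied constant depends on $\gamma$.
\end{proposition}

\begin{proof}
Let $\G'=\G_{t,k,n-2}$. For $G\in\G'$, let $Q(G)$ be the number of cliques with size in $[k,t]$, and $Q_2(G)$ the number of ordered pairs of disjoint such cliques. Attaching two new vertices to such cliques shows that $|\G_{t,k,n}|\ge\sum_GQ(G)^2$. By Lemma~\ref{le:chordal}, a graph of diameter at least three has two non-adjacent simplicial vertices with disjoint neighbourhoods, and deleting them leaves a relabelled member of $\G'$. Therefore
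\begin{equation}\label{eq:switch}
\PP(\D(\mG_{t,k,n})\ge3)\le n^2\,\frac{\sum_{G\in\G'}Q_2(G)}{\sum_{G\in\G'}Q(G)^2}.
\end{equation}

\emph{Step 1: typical graphs.}
For $k<\omega\le\min(t+1,n-2)$ put $d_\omega=\max(k,\lceil\omega/2\rceil)$ and $\phi_\omega=\binom\omega{d_\omega}$. Joining each of $n-2-\omega$ vertices to $d_\omega$ vertices of a fixed $\omega$-clique shows that
\begin{equation}\label{eq:split}
|\G'|\ge\phi_\omega^{\,n-2-\omega}.
\end{equation}
For $\omega=k+\lceil\gamma n\rceil$ we have $\phi_\omega\ge2^{\omega-d_\omega}\ge2^{\gamma n/3}$. Thus $|\G'|\ge2^{c_1n^2}$ with $c_1=\gamma/9$. Choose $0<\beta<1/2$ so small that $\binom n{\lfloor\beta n\rfloor}\le2^{c_1n/2}$, and set $\varepsilon=\beta/100$.

For each $G\in\G'$, fix a maximum clique $K$, of size $\omega$ say, and a construction order from $K$. Call a vertex outside $K$ \emph{heavy} if its back-degree is at least $d_\omega+\varepsilon n$. Call $G$ \emph{typical} if $\omega-d_\omega>\beta n$ and there are at most $\varepsilon n$ heavy vertices.

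The earlier neighbours of a vertex form a subset of one of at most $n$ previously constructed cliques, each of size at most $\omega$. So, given $\omega$, the order and the back-degrees $d(v)$, there are at most $n^n\prod_{v\notin K}\binom\omega{d(v)}$ graphs. These data can be chosen in $2^{O(n\log n)}$ ways.

Each binomial factor is at most $\phi_\omega$. If $\omega-d_\omega\le\beta n$, then $\phi_\omega\le2^{c_1n/2}$. The factor of a heavy vertex is at most $2^{-\Omega(n)}\phi_\omega$, because $\binom\omega{i+1}/\binom\omega i\le1-\varepsilon$ for $i\ge(\omega+\varepsilon n)/2$. Comparing with~\eqref{eq:split}, we see that only a fraction $2^{-\Omega(n^2)}$ of $\G'$ is not typical. Since $Q_2\le4^n$ and $Q\ge1$, these graphs contribute $2^{-\Omega(n^2)}$ to~\eqref{eq:switch}.

\emph{Step 2: a typical graph has $Q_2\le2^{-\Omega(n)}Q^2$.}
Let $K^+$ consist of $K$ and the heavy vertices. Suppose that a clique is not contained in $K^+$, and let $v$ be its last vertex outside $K^+$. Fewer than $d_\omega+\varepsilon n$ of its vertices precede $v$, and those after $v$ are heavy. Hence the clique has at most $d_\omega+2\varepsilon n+1\le\omega-\beta n/2$ vertices.

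The numbers $L_j=\sum_{i\ge k}\binom ji$ satisfy $L_j\ge2L_{j-1}$, and $Q\ge L_\omega-1\ge L_\omega/2$. There are at most $n$ maximal cliques. So at most $2n2^{-\beta n/2}Q$ of the cliques counted by $Q$ are not contained in $K^+$.

It remains to count disjoint pairs inside $K^+$. Since $\omega>\beta n$, we have $|K^+|\le1.01\omega$. Such pairs therefore exist only if $k\le0.51\omega$. In that case $Q\ge\phi_\omega\ge2^{0.9\omega}$, while the number of pairs is at most $3^{1.01\omega}\le2^{1.61\omega}\le2^{-0.1\beta n}Q^2$. This completes Step 2, and~\eqref{eq:switch} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:phases}(3)]
The graph is not complete, so its diameter is at least two. Choose $0<\gamma<1/8$ so small that $\sum_{i\le\gamma n+1}\binom ni\le e^{\delta n}$ for large $n$. Passing to subsequences, we may assume that one of the following cases holds for all $n$.

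If $k\ge n/2$, then the minimum degree is at least $n/2$, so the diameter is two. If $k<n/2$ and $t-k\ge\gamma n$, then Proposition~\ref{pro:dense} applies.

Otherwise $t\le2n/3$ and $N\le e^{\delta n}$, so~\eqref{eq:A} holds. Also $t\ge n^{1/100}$, because $\alpha_n\to\infty$. We use Proposition~\ref{pro:upper} with $\varepsilon=1/2$, which gives $\D(\mG^\bullet)\le2$ as soon as $\D(\mT_n)\le w_-$.

If $\lambda\le\sqrt n$, then $\sqrt{m_*}\le t\log t/(2\alpha_n)=o(w_-)$. So $\D(\mT_n)\le w_-$ with high probability by Proposition~\ref{pro:tree}. If $\lambda>\sqrt n$, then with overwhelming probability each cell has at least $\lambda/2$ inner vertices, by Corollary~\ref{co:exceptional}. Then $m\le2\sqrt n\le2t\le w_-$. In both cases Lemma~\ref{le:deroot} transfers the conclusion to $\mG_{t,k,n}$.
\end{proof}

\subsection{The constants and the threshold}

\begin{proof}[Proof of Theorem~\ref{te:constants}]
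Fix $t\ge t_1$ and $k$, and let $n\to\infty$. By Lemma~\ref{le:full}, $U_t/n\le|\G_{t,k,n}|\le2U_t$. Equation~\eqref{eq:U} and Lemma~\ref{le:size} then show that $\rho_{t,k}=x$, and Lemma~\ref{le:critical} gives its asymptotics.

Next take any sequence $(t_j,k_j)$ with $t_j\to\infty$. By~\eqref{eq:CS} we can choose $n_j$ increasing so fast that $\alpha_{n_j}\to0$ and
\[
\kappa_{t_j,k_j}\,n_j^{-1/2}\,\D(\mG_{t_j,k_j,n_j})\convd\D(\Te).
\]
By Theorem~\ref{te:phases}(1), the same limit holds with the factor $\alpha_{n_j}$. Since $\D(\Te)$ is almost surely positive and finite, the ratio of the two factors tends to one.

For $k=1$ we have $N=2^t-t-1$, $\lambda\sim t\log2$ and $te^{1+\lambda}=N/\lambda$, which gives the last two formulas.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
Suppose that $\kappa_{t,k}n^{-1/2}\to0$. Every subsequence has a further subsequence along which either $(t,k)$ is constant or $t\to\infty$. In the first case~\eqref{eq:CS} is the theorem of Castellv\'i and Stufler. In the second, $\kappa_{t,k}n^{-1/2}\sim\alpha_n$ by Theorem~\ref{te:constants}, and Theorem~\ref{te:phases}(1) applies.

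Otherwise, there is a subsequence along which $t\to\infty$ and $\alpha_n\to\alpha\in(0,\infty]$. By parts (2) and (3) of Theorem~\ref{te:phases}, the distance between two uniform vertices then lies in $\{0,1,2\}$ with probability bounded away from zero. Its law thus has an atom of mass bounded away from zero, and rescaling does not change this. It cannot converge to the continuous law of $d_{\Te}(u_1,u_2)$.
\end{proof}

\appendix

\section{Deviation inequalities}

\begin{lemma}\label{le:deviation}
\begin{enumerate}
\item Let $p\ge2$, and let $X_1,\dots,X_j$ be independent with $\|X_i\|_p\le L$. Then for $z>0$,
\[
\PP\Bigl(\Bigl|\sum_{i=1}^j(X_i-\ex[X_i])\Bigr|\ge z\Bigr)\le\bigl(C_pL\sqrt j/z\bigr)^p.
\]
\item For $a>0$ and integers $j\ge1$, we have $\PP(\Pois(a)=j)\ge e^{-(j-a)^2/a}/(e\sqrt j)$.
\item Let $Z$ be the size of the intersection of a uniform $j$-subset of a finite set with a fixed subset of density $p$. Then $\ex[z^Z]\le(1-p+pz)^j$ for $0\le z\le1$.
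\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from the inequalities of Marcinkiewicz--Zygmund, Minkowski and Markov. The second follows from $j!\le e\sqrt j\,(j/e)^j$ and $\log(j/a)\le j/a-1$. The third is Hoeffding's comparison of sampling without and with replacement~\cite[Thm.~4]{Ho}.
\end{proof}

\end{document}
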